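\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lm}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\mf}{\mu_{\rm fold}}
\newcommand{\mpf}{\mu_{\rm pf}}
\newcommand{\mpd}{\mu_{\rm pd}}
\newcommand{\cQ}{\mathcal Q}

\title{Attracting, repelling and elliptic orbits near reversible heteroclinic tangencies: a proof by two involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider families of two-dimensional reversible maps that unfold a symmetric couple of quadratic heteroclinic tangencies between two symmetric saddles. Delshams, S.~Gonchenko, V.~Gonchenko, L\'azaro and Sten'kin showed that such a family goes through infinitely many fold and pitch-fork bifurcations, which create elliptic orbits and couples of non-conservative orbits. We give a short, self-contained proof that uses no normal form. The first-return map is a product of two involutions, each described by one scalar function, and its fixed points fill two parabolas. The proof needs only $C^3$ smoothness.
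\end{abstract}

\section{Introduction}

A diffeomorphism is \emph{reversible} if an involution $R$ conjugates it to its inverse. A reversible map of a surface can be conservative and dissipative at once. Its \emph{symmetric} periodic orbits, those invariant under $R$, have Jacobian of modulus $1$ and may be robustly elliptic. The other periodic orbits come in \emph{symmetric couples}, exchanged by $R$, and such a couple may consist of a sink and a source.

The inseparable coexistence of infinitely many sinks, sources and saddles is known as \emph{mixed dynamics}. It was found in \cite{GST97} near non-transversal heteroclinic cycles in which one saddle contracts areas and another expands them. Lamb and Stenkin \cite{LS} treated reversible cycles of this kind and obtained elliptic orbits as well. The paper \cite{DGGLS} dealt with cycles in which both saddles are symmetric, so that neither shows any dissipation. Its main theorem describes how the symmetry of periodic orbits is broken near such a cycle. For later work on reversible mixed dynamics see \cite{GLRT,DGGL,GGSi}, and for the local theory of symmetry breaking see \cite{LT}.

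The proof in \cite{DGGLS} has four stages. The saddles are put in a reversible normal form by solving two functional equations. The iterates of this normal form are estimated. The first-return map is rescaled to a perturbation of a product of two H\'enon maps, whose bifurcation diagram is computed. Finally, since that product preserves area, the dissipation is extracted from the next order of the expansion. The homoclinic case \cite{DGGL} is also treated by means of this normal form. We know of no different proof of the theorem.

\subsection{The result and the method in brief}

We prove the main theorem of \cite{DGGLS} from three observations.

\begin{enumerate}
\item The first-return map is a product of two involutions, one for each saddle. Near the tangency, each involution is given by one function of two variables. So the fixed points are the solutions of $D(u,v,\mu)=D(v,u,\mu)=0$ for a single function $D$, which is close to $u^2-\mu$.
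\item After the difference of these equations is divided by $u-v$, the implicit function theorem gives two parabolas of fixed points. Their vertices are the fold and the pitch-fork. This needs no rescaling and holds on a fixed interval of parameters.
\item The logarithm of the Jacobian is antisymmetric in $(u,v)$. Its sign is therefore decided by one first derivative, which converges to a series taken along the heteroclinic orbit.
\end{enumerate}
Thus the normal form and the next-order expansion are not needed. We rescale only once, to leading order, to treat the period doubling.

The ingredients have a history. The factorisation into involutions goes back to Birkhoff \cite{B} and DeVogelaere \cite{DV}. The boundary value problem near a saddle is Shilnikov's \cite{Sh}, and its reversible cross-form comes from \cite{DGGLS}; see also \cite{GGSa}. The limit recurrence of Section~\ref{s:pd} is the product of H\'enon maps found in \cite{DGGLS}. Reading multipliers off a three-term recurrence is familiar from twist maps \cite{MM}, and dividing out a known branch is the device of Crandall and Rabinowitz \cite{CR}. Sums of logarithms of Jacobians are the classical obstruction to an invariant area \cite{LiS}; for conditions of non-conservativity in reversible maps see also \cite{T}.

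Section~\ref{s:thm} states the theorem. Section~\ref{s:proof} derives it from three lemmas, which are proved in Sections~\ref{s:cross} and~\ref{s:lemmas}.

\section{Symmetry breaking bifurcations near a symmetric couple of heteroclinic tangencies}\label{s:thm}

Let $f_\mu$ be a family of diffeomorphisms of a surface, of class $C^r$, $r\ge3$, jointly in the point and in $\mu$. Let $Rf_\mu R=f_\mu^{-1}$, where $R$ is a $C^r$ involution with $\dim\Fix R=1$. We make three assumptions. The first two are as follows.
\begin{itemize}
\item[\textsf{[A]}] $f_0$ has saddle fixed points $O_1,O_2\in\Fix R$ with multipliers $\lambda_j,\lambda_j^{-1}$, where $0<\lambda_j<1$.
\item[\textsf{[B]}] $W^u(O_1)$ and $W^s(O_2)$ are quadratically tangent along an orbit $\Gamma_{12}$, and they split with non-zero speed as $\mu$ varies.
\end{itemize}
The same then holds for $W^u(O_2)$ and $W^s(O_1)$ along $\Gamma_{21}=R\Gamma_{12}$. We choose the sign of $\mu$ so that the tangency becomes two transverse intersections for $\mu>0$.

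The saddles persist and remain symmetric, with multipliers $\lambda_j(\mu)^{\pm1}$. By the stable manifold theorem, their local invariant manifolds are $C^r$ jointly with $\mu$. Near $O_j$ take a $C^r$ function $x_j$, depending on $\mu$, that vanishes on $W^u_{\rm loc}(O_j)$ and has non-zero differential. Put $y_j=x_j\circ R$. Then $(x_j,y_j)$ are coordinates in which the axes are the local invariant manifolds and $R(x,y)=(y,x)$. Let $U_j$ be the square $|x_j|,|y_j|\le\rho$, with $\rho$ small.

Choose points $M_1\in W^u_{\rm loc}(O_1)$ and $M_2=f_0^q(M_1)\in W^s_{\rm loc}(O_2)$ of $\Gamma_{12}$ inside these squares. Fix the signs of the coordinates by $y_1(M_1)>0$ and $x_2(M_2)>0$. Let $T_{12}$ be the map $f_0^q$ near $M_1$. The tangency is \emph{inner} if the Jacobian $J(T_{12})$ is positive in these coordinates, and \emph{outer} if it is negative.

Let $\phi=\ln|\det Df_0|$, measured with any area element. Let $\xi\ne0$ be tangent to both invariant manifolds at $M_2$. The third assumption is
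\begin{itemize}
\item[\textsf{[C]}] $\displaystyle \cQ:=\sum_{i\in\mathbb Z}d(\phi\circ f_0^i)_{M_2}(\xi)\ne0$.
\end{itemize}
The series converges because $Df_0^i\xi$ decays exponentially as $i\to\pm\infty$. A $C^1$ change of the area element adds to $\phi$ a term $\omega\circ f_0-\omega$, whose contribution telescopes to zero.

This is condition \textsf{[C]} of \cite{DGGLS}. There it reads $Q=\partial_yJ(T_{12})|_{M_1}\ne0$, in coordinates in which $f_0$ has the form $\bar x=\lambda_jx(1+O(xy))$, $\bar y=\lambda_j^{-1}y(1+O(xy))$ near the saddles. In such coordinates $\phi$ vanishes on the axes. Hence only the terms with $-q\le i<0$ survive, and $\cQ=Q/J(T_{12})$ for $\xi=DT_{12}\,\partial_y$. We never use these coordinates.

Let $\Pi$ be a small neighbourhood of $M_2$. The \emph{first-return map} $T_{km}$ is $f_\mu^{m+k+2q}$, restricted to the points of $\Pi$ with the following itinerary: $m$ iterations in $U_2$, ending in $R\Pi$; then $q$ along $\Gamma_{21}$; then $k$ in $U_1$; then $q$ along $\Gamma_{12}$, ending in $\Pi$. Its fixed points give the \emph{single-round periodic orbits of type} $(k,m)$. We write $\tr$ and $J$ for the trace and determinant of $DT_{km}$ at a fixed point.

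We use the word \emph{non-degenerate} in the following sense.
\begin{itemize}
\item At a \emph{conservative fold}, the multiplier $1$ is double, with a Jordan block. The nearby fixed points form a curve of symmetric points. Along it $\mu$ has a non-degenerate extremum and $\tr$ crosses $2$ with non-zero speed.
\item At a \emph{pitch-fork}, the multiplier $1$ is double, with a Jordan block. A symmetric fixed point continues smoothly in $\mu$, and its trace crosses $2$ with non-zero speed. The other nearby fixed points form a transverse curve of symmetric couples. Along it $\mu$ has a non-degenerate extremum and $J$ crosses $1$ with non-zero speed.
\item At a \emph{period doubling}, one multiplier crosses $-1$ with non-zero speed and the other is off the unit circle. Along the curve of points of period two, $\mu$ has a non-degenerate extremum. (Given the crossing, this says that the first Lyapunov coefficient is not zero.)
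\end{itemize}

\begin{theorem}\label{th}
Assume \textsf{[A]}--\textsf{[C]}. There are constants $\epsilon>0$ and $\gamma\neq0$ with the following property. Fix a compact set $\mathcal K\subset\mathbb R\setminus\{0,1\}$. For all large $k,m$ such that
\[
\kappa_{km}:=\gamma\lambda_1^k\lambda_2^{-m}\in\mathcal K
\]
there is a non-empty interval $\delta_{km}=(\mf,\mpf)$, whose ends tend to $0$ as $k,m\to\infty$, for which the following holds.
\begin{itemize}
\item[$(i)$] A non-degenerate conservative fold occurs at $\mf$. It creates two symmetric single-round orbits of type $(k,m)$, a saddle and an elliptic one. They are the only orbits of this type for $\mu\in\delta_{km}$. The first is a saddle throughout $\delta_{km}$. The second is elliptic except on a possibly empty subinterval $\delta'_{km}$, separated from $\mf$, where its multipliers are real and negative.
\item[$(ii)$] A non-degenerate pitch-fork occurs at $\mpf$. For $\mpf<\mu\le\epsilon$ there is exactly one symmetric couple of orbits of type $(k,m)$. One of them has $J<1$ and the other has $J>1$.
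\begin{itemize}
\item[$(ii)_a$] For an inner tangency, the symmetric elliptic orbit becomes a saddle at $\mpf$. The couple consists of an attracting and a repelling orbit for $\mpf<\mu<\mpd$. Both undergo a non-degenerate period doubling at $\mpd$, and $\mpd\to0$ as $k,m\to\infty$.
\item[$(ii)_b$] For an outer tangency, the symmetric saddle becomes elliptic at $\mpf$. Both orbits of the couple are saddles for all $\mpf<\mu\le\epsilon$, so they do not bifurcate there.
\end{itemize}
\end{itemize}
\end{theorem}

For $\mathcal K=\{2\le|\kappa|\le2/\lambda_2\}$, every large $k$ has a suitable $m$. So every neighbourhood of $\mu=0$ contains infinitely many intervals $\delta_{km}$.

\begin{remark}
This is Theorem~1 of \cite{DGGLS}, where $r\geq4$ is assumed. The statement there does not mention $\delta'_{km}$, although the bifurcation diagram of that paper contains the period-doubling curves that bound it. The exception cannot be removed: we shall see that $\delta'_{km}$ is never empty for an inner tangency. In \cite{DGGLS} the theorem is then combined with results from the literature to obtain Newhouse intervals with mixed dynamics. We do not revisit that application.
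\end{remark}

\section{Proof of Theorem~\ref{th}}\label{s:proof}

\subsection{Preliminary constructions: two involutions}

Near $M_2$ we use the coordinates $w=x_2-x_2(M_2)$ and $h=c\,y_2$, where $c\neq0$ is a constant. The pieces of $W^u(O_1)$ and $W^s(O_2)$ near $M_2$ are graphs $h=H_1(w,\mu)$ and $h=H_2\equiv0$. By \textsf{[B]} we can choose $c$, and multiply $\mu$ by a positive constant, so that
\begin{equation}\label{H1}
H_1=w^2-\mu+O(|w|^3+|w\mu|+\mu^2).
\end{equation}
We take $\xi=\partial_w$, $\Pi=\{|w|,|h|\le2\alpha\}$ and $|\mu|\le\alpha$, with $\alpha$ small.

By reversibility, $Rf_\mu^n$ is an involution for every $n\in\mathbb Z$. Hence
\[
T_{km}=I_1\circ I_2,\qquad I_1=Rf_\mu^{-(k+2q)},\qquad I_2=Rf_\mu^{m}.
\]
Each $I_j$ is restricted to the points of $\Pi$ that it sends into $\Pi$ by one passage through $U_j$. The next lemma contains all that we need to know about the saddles.

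\begin{lm}[The two involutions]\label{l1}
Put $n=k$ for $j=1$ and $n=m$ for $j=2$. For large $n$ there is a $C^3$ function $g_j(u,v,\mu)$, defined for $|u|,|v|\le2\alpha$ and $|\mu|\le\alpha$, such that $I_j$ consists exactly of the exchanges
\[
(u,\,g_j(u,v))\longleftrightarrow(v,\,g_j(v,u)).
\]
Moreover:
\begin{itemize}
\item[(a)] $g_j$ is bounded in $C^3$, and $\|g_j-H_j(u,\mu)\|_{C^2}=O(\vartheta^n)$ for some $\vartheta<1$.
\item[(b)] $\lambda_j(\mu)^{-n}\partial_vg_j$ converges uniformly to a continuous function $G_j$ without zeros. The constant $\gamma=G_1(0)/G_2(0)$ is negative for an inner tangency and positive for an outer one.
\item[(c)] Let $\ell_j(u,v,\mu)$ be the value of $\ln|\det DI_j|$ at $(u,g_j(u,v))$. As $k,m\to\infty$, the derivative $\partial_u(\ell_2-\ell_1)$ converges uniformly to a continuous function that equals $\cQ$ at the origin.
\end{itemize}
\end{lm}

Put $\eta=\vartheta^{\min(k,m)}$. Constants in $O(\cdot)$ do not depend on $k,m,\alpha$. We write $A\approx B$ if $\sup|A-B|$ can be made arbitrarily small by taking first $\alpha$ small and then $k,m$ large.

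\subsection{Equations for $T_{km}$ and for its multipliers}

Apply $I_2$ and $I_1$ alternately, starting with $I_2$, and let $w_0,w_1,\dots$ be the $w$-coordinates of the points obtained. By Lemma~\ref{l1}, the $h$-coordinate of each point can be computed from either of its neighbours. So the orbits of $T_{km}$ are the solutions of
\begin{equation}\label{rec}
g_1(w_i,w_{i\mp1})-g_2(w_i,w_{i\pm1})=0,
\end{equation}
with the upper signs for even $i$ and the lower signs for odd $i$. The map $T_{km}$ is the shift by two. A fixed point is a solution $u,v,u,v,\dots$, that is,
\begin{equation}\label{fix}
D(u,v,\mu)=D(v,u,\mu)=0,\qquad D=g_1-g_2.
\end{equation}
The involution $R$ exchanges the periodic orbits given by $(u,v)$ and $(v,u)$.

At a fixed point put
\[
e=\partial_uD,\qquad a_j=\partial_vg_j,\qquad a=a_1-a_2=\partial_vD,\qquad b=a_1+a_2.
\]
A hat will mean evaluation at $(v,u)$ instead of $(u,v)$. By Lemma~\ref{l1}(b), each $a_j$ has a constant sign, and $a_1a_2<0$ exactly in the inner case.

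A number $\Lambda$ is a multiplier if and only if the linearisation of \eqref{rec} has a non-zero solution with $\xi_{i+2}=\Lambda\xi_i$. This means
\begin{equation}\label{lin}
e\,\xi_0+(a_1\Lambda^{-1}-a_2)\,\xi_1=0,\qquad(\hat a_1\Lambda-\hat a_2)\,\xi_0+\hat e\,\xi_1=0.
\end{equation}
Therefore $P(\Lambda)=\Lambda^2-\tr\cdot\Lambda+J$ satisfies
\begin{equation}\label{chi}
a_2\hat a_1P(\Lambda)=\chi(\Lambda):=e\hat e\,\Lambda+(a_2\Lambda-a_1)(\hat a_1\Lambda-\hat a_2).
\end{equation}
In particular $J=a_1\hat a_2/(a_2\hat a_1)>0$, and
\begin{equation}\label{pm1}
\chi(1)=e\hat e-a\hat a,\qquad\chi(-1)=b\hat b-e\hat e.
\end{equation}

Since $I_j$ is an involution, $\ell_j(v,u)=-\ell_j(u,v)$. Hence $\ln J=\ell_2(u,v)+\ell_1(v,u)=(\ell_2-\ell_1)(u,v)$, and this function vanishes on the diagonal. Integrating in $u$ and using Lemma~\ref{l1}(c), we get
\begin{equation}\label{jac}
\ln J=(u-v)\,\widetilde\cQ,\qquad\text{with $\widetilde\cQ$ continuous and }\widetilde\cQ\approx\cQ\ne0.
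\end{equation}
So $J\neq1$ whenever $u\ne v$, and an orbit is symmetric exactly when $u=v$.

\subsection{On the curves of fixed points of $T_{km}$}

Put $u=s+t$, $v=s-t$ and $\epsilon=\alpha^2/4$.

\begin{lm}[Two parabolas]\label{l2}
For $|\mu|\le\epsilon$, the fixed points of $T_{km}$ are given by two $C^2$ curves
\[
\mathcal S:\ t=0,\ \mu=\nu_0(s)\quad(|s|\le\alpha),\qquad\quad
\mathcal A:\ s=\sigma(t),\ \mu=\nu(t)\quad(|t|\le\alpha).
\]
The functions $\sigma$ and $\nu$ are even, and
\[
\nu_0''\approx2,\qquad\nu''\approx2,\qquad\sigma''=O(1),\qquad\nu_0(0),\ \nu_0'(0),\ \sigma(0)=O(\eta).
\]
The curves meet at the point of $\mathcal S$ where $e=a$. On $\mathcal A$ we have $\chi(1)<0$ for all $t\ne0$.
\end{lm}

\begin{lm}[Period doubling]\label{l3}
Let the tangency be inner, and let $k,m$ be large with $\kappa_{km}\in\mathcal K$. There is $t_d>0$, $t_d=O(\eta)$, such that $P(-1)>0$ on $\mathcal A$ for $|t|<t_d$, and non-degenerate period doublings occur at $t=\pm t_d$.
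\end{lm}

\subsection{Conclusion of the proof of Theorem~\ref{th}}\label{s:end}

\emph{Symmetric orbits.} On $\mathcal S$ the hats can be dropped. So $J=1$, and \eqref{chi}, \eqref{pm1} give
\begin{equation}\label{trace}
\tr-2=\frac{a^2-e^2}{a_1a_2},\qquad\tr+2=\frac{b^2-e^2}{a_1a_2}.
\end{equation}
By \eqref{H1} and Lemma~\ref{l1}(a), along $\mathcal S$ we have $de/ds\approx2$ and $da_j/ds\approx0$, while $e,a_j=O(\eta)$ at $s=0$. Thus each of the four functions $e\pm a$, $e\pm b$ has exactly one zero, which is simple and of size $O(\eta)$.

Differentiating $D(s,s,\nu_0(s))=0$ shows that the zero $s_f$ of $e+a$ is the minimum point of $\nu_0$. By Lemma~\ref{l2}, the zero of $e-a$ is $s_p=\sigma(0)$. Define
\[
\mf=\nu_0(s_f),\qquad\mpf=\nu_0(s_p)=\nu(0).
\]
Both values are $O(\eta)$. Since $\kappa_{km}\in\mathcal K$, the numbers $k$ and $m$ are comparable, so $(k+m)\eta\to0$. Hence, by Lemma~\ref{l1}(b),
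\begin{equation}\label{ratio}
a_1/a_2=\kappa_{km}(1+o(1))\qquad\text{at } s_f \text{ and at } s_p.
\end{equation}
As $1\notin\mathcal K$, we get $a\ne0$ at these points. Therefore $s_f\ne s_p$, $\nu_0'(s_p)\ne0$ and $\mf<\mpf$.

At both points, $\tr-2$ has a simple zero by \eqref{trace}. Also, the system \eqref{lin} with $\Lambda=1$ has rank one there, so $DT_{km}$ is a Jordan block. Together with Lemma~\ref{l2} and \eqref{jac}, this shows that the fold at $s_f$ and the pitch-fork at $s_p$ are non-degenerate.

The set $S_a=\{|e|<|a|\}$ is the open interval between $s_f$ and $s_p$. The set $S_b=\{|e|\le|b|\}$ is the closed interval between the zeros of $e\pm b$; it may be a point, but it is not empty. For $\mu\in\delta_{km}$ there are exactly two fixed points, one in $S_a$ and one outside $\overline{S_a}$. We read their types from \eqref{trace}, noting that $b^2-a^2=4a_1a_2$.
\begin{itemize}
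\item In the inner case $S_b\subset S_a$. The points outside $\overline{S_a}$ are saddles, and those of $S_a\setminus S_b$ are elliptic. On $S_b$ we have $\tr\le-2$, and $\delta'_{km}=\nu_0(S_b)$.
\item In the outer case $\overline{S_a}\subset\operatorname{int}S_b$. The points of $S_a$ are saddles, and those of $\operatorname{int}S_b\setminus\overline{S_a}$ are elliptic. Outside $\operatorname{int}S_b$ we have $\tr\le-2$.
\end{itemize}
This proves $(i)$ and the changes of type at $\mpf$.

\emph{Asymmetric orbits.} Since $\nu$ is even and $\nu''\approx2$, each $\mu\in(\mpf,\epsilon]$ corresponds to exactly two points $\pm t$ of $\mathcal A$. They form a symmetric couple, so their multipliers are reciprocal. By \eqref{jac}, one has $J<1$ and the other has $J>1$.

In the outer case, Lemma~\ref{l2} and \eqref{chi} give $P(1)<0$. As $P(0)=J>0$, the multipliers satisfy $0<\Lambda_1<1<\Lambda_2$. This proves $(ii)_b$.

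In the inner case they give $P(1)>0$, and Lemma~\ref{l3} gives $P(-1)>0$ for $|t|<t_d$. A real monic quadratic with $P(\pm1)>0$ and $0<P(0)<1$ has both roots inside the unit circle. So for $0<|t|<t_d$ the orbit with $J<1$ is attracting, and its partner is repelling. This proves $(ii)_a$, with $\mpd=\nu(t_d)$. \qed

\section{Cross-form near a symmetric saddle. Proof of Lemma~\ref{l1}}\label{s:cross}

We treat both involutions together, setting
\[
(f,x,y,d)=(f_\mu^{-1},y_1,x_1,q)\quad\text{for }j=1,\qquad(f,x,y,d)=(f_\mu,x_2,y_2,0)\quad\text{for }j=2.
\]
We drop the index $j$ and usually the argument $\mu$. In both cases $I=Rf^{n+2d}$, and the local stable manifold of $f$ is $y=0$. At $\mu=0$ we have $f^d(M_2)=(x^+,0)$ with $0<x^+<\rho$.

\subsection{Orbits in the square}

Solve $f(x,y)=(\bar x,\bar y)$ for $y$, say $y=F(\bar y,x)$. By reversibility $f(\bar y,\bar x)=(y,x)$, so $\bar x=F(x,\bar y)$. Here $F(0,y)=0$ and $F_x(0,0)=\lambda$. For small $\rho$ we thus have $|F_x|+|F_y|\le\theta<1$ and $|F(x,y)|\le\theta|x|$ on the square. An orbit segment $(x_i,y_i)_{i=0}^n$ in the square is a solution of
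\[
x_{i+1}=F(x_i,y_{i+1}),\qquad y_i=F(y_{i+1},x_i),\qquad0\le i<n.
\]
For given $x_0$ and $y_n$, the right-hand sides define a $\theta$-contraction of $[-\rho,\rho]^{2n}$ in the maximum norm. Its derivatives up to order three are bounded in this norm independently of $n$, because each component involves only two coordinates and $\mu$. So the solution exists and is unique. Differentiating the fixed point equation shows that $x_i$ and $y_i$ are bounded in $C^3$ as functions of $(x_0,y_n,\mu)$, uniformly in $i$ and $n$.

Also $|x_i|\le\rho\theta^i$ and $|y_i|\le\rho\theta^{n-i}$. The interpolation inequality $\|\cdot\|_{C^2}\le C\|\cdot\|_{C^0}^{1/3}\|\cdot\|_{C^3}^{2/3}$, valid for functions on a fixed box, now gives
\begin{equation}\label{decay}
\|x_i\|_{C^2}=O(\vartheta^i),\qquad\|y_i\|_{C^2}=O(\vartheta^{n-i}),\qquad\vartheta=\theta^{1/3}.
\end{equation}

Let $\varphi$ be a $C^1$ function that vanishes at the saddle for all $\mu$. Then, in $C^1$ with respect to $(x_0,y_n)$ and uniformly in $\mu$,
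\begin{equation}\label{sum}
\sum_{i=0}^{n-1}\varphi(x_i,y_i)\longrightarrow\varphi^+(x_0)+\varphi^-(y_n),
\end{equation}
where $\varphi^+(x)=\sum_{i\ge0}\varphi(f^i(x,0))$ and $\varphi^-(y)=\sum_{i\ge1}\varphi(f^{-i}(0,y))$. Indeed, by \eqref{decay} the $i$th term is $O(\vartheta^i+\vartheta^{n-i})$ in $C^1$. For fixed $i$, the $i$th point tends to $f^i(x_0,0)$ and the $(n-i)$th point tends to $f^{-i}(0,y_n)$, both in $C^1$. So dominated convergence applies.

Since $y=0$ is invariant, we can write $y=\lambda\bar y\exp\psi(x,y)$, where $\psi$ is $C^2$ and $\psi(0,0)=0$. Multiplying along the segment and using \eqref{sum}, we obtain, in $C^1$,
\begin{equation}\label{y0}
\lambda^{-n}y_0\longrightarrow K(y_n)\exp\psi^+(x_0),\qquad K(y)=y\exp\psi^-(y).
\end{equation}
As $K'(0)=1$, we have $K'>0$ on $[-\rho,\rho]$ when $\rho$ is small.

\subsection{The function $g$}

Let $z=f^{-d}(x_0,y_0)$. Then $Iz=Rf^d(x_n,y_n)=f^{-d}(y_n,x_n)$. With $W=w\circ f^{-d}$, the $w$-coordinates of $z$ and $Iz$ are
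\[
u=W(x_0,y_0),\qquad v=W(y_n,x_n).
\]
We have $W_x(x^+,0)\ne0$, and $y_0,x_n=O(\vartheta^n)$ in $C^2$. So for large $n$ these equations have a unique solution $(x_0,y_n)$ near $(x^+,x^+)$, for $(u,v,\mu)$ in a box that does not depend on $n$. This solution is bounded in $C^3$. It is $O(\vartheta^n)$-close in $C^2$ to $(X(u),X(v))$, where $X$ is the inverse of $W(\cdot,0)$.

Define $g(u,v)=h(z)$. Applying $R$ to the segment and reversing its order exchanges $z$ and $Iz$. Hence $Iz=(v,g(v,u))$, as claimed.

The functions $h-H(w)$ and $y\circ f^d$ vanish on the same curve and have non-zero differentials. So their ratio $L$ is a $C^2$ function without zeros, and
\[
g(u,v)-H(u)=L(z)\,y_0.
\]
With \eqref{decay} this gives (a). With \eqref{y0} it gives the convergence in (b), the limit being
\[
G=L(u,H(u))\,K'(X(v))\,X'(v)\exp\psi^+(X(u)).
\]
The sign of $G$ is that of $LW_x$, which at $M_2$ equals the Jacobian $\partial(w,h)/\partial(x,y)$. This Jacobian is $c$ for $j=2$. For $j=1$ it is $-cJ(T_{12})$, because $x_1$ and $y_1$ were interchanged. This proves (b).

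Finally, the function $\varphi=\ln|\det Df|$ vanishes at the saddle, and
\[
\ell=\sum_{i=0}^{n+2d-1}\varphi(f^iz)+\ln|\det DR|(f^{n+2d}z).
\]
By (a), the point $f^{n+2d}z=R(v,g(v,u))$ tends in $C^1$ to a function of $v$ alone. So the $u$-derivatives of the last $d$ terms of the sum, and of the term with $DR$, tend to zero. Applying \eqref{sum} to the $n$ terms in the square, we find
\[
\partial_u\ell\longrightarrow\partial_u\sum_{i\ge0}\varphi\bigl(f^i(u,H(u))\bigr).
\]
At the origin, for $j=2$, this is the part $i\ge0$ of the series $\cQ$. For $j=1$ we have $\varphi=-\phi\circ f_0^{-1}$ at $\mu=0$, and we get minus the part $i<0$. This proves (c). \qed

\section{Proofs of Lemmas~\ref{l2} and~\ref{l3}}\label{s:lemmas}

\subsection{Proof of Lemma~\ref{l2}}

By \eqref{H1} and Lemma~\ref{l1}(a), we have $D_\mu\approx-1$, and $D$ has opposite signs at $\mu=\pm\alpha$. So the equation $D=0$ is equivalent to $\mu=\mathcal M(u,v)$. The function $\mathcal M$ is bounded in $C^3$, and it is $O(\eta)$-close in $C^2$ to the solution $\mu=u^2+O(u^3)$ of $H_1(u,\mu)=0$. In particular, every solution of \eqref{fix} with $|\mu|\le\epsilon$ has $|u|,|v|<\alpha$.

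On the square $|s|,|t|\le\alpha$ put $N(s,t)=\mathcal M(s+t,s-t)$. Its second derivatives are all $\approx2$. Its value and gradient at the origin are $O(\eta)$. The system \eqref{fix} becomes
\[
\mu=N(s,t),\qquad t\,A(s,t)=0,
\]
where
\[
A(s,t)=\frac{N(s,t)-N(s,-t)}{2t}=\frac12\int_{-1}^1N_t(s,\tau t)\,d\tau.
\]
The solution $t=0$ gives $\mathcal S$, with $\nu_0(s)=N(s,0)$.

The function $A$ is even in $t$ and bounded in $C^2$, with $A_s\approx2$ and $A(0,t)=O(\eta+t^2)$. Hence $A=0$ is the graph of an even function $s=\sigma(t)$, with $\sigma(0)=O(\eta)$, $\sigma''=O(1)$, and so $\sigma'\approx0$. The function $\nu(t)=N(\sigma(t),t)$ is even because $A=0$ on this graph. Since $N_s\approx0$,
\[
\nu''=N_{tt}+2N_{st}\sigma'+N_{ss}\sigma'^2+N_s\sigma''\approx2.
\]

On $D=0$ we have $(e,a)=|D_\mu|\,(\mathcal M_u,\mathcal M_v)$. So $A(s,0)=\mathcal M_u-\mathcal M_v$ vanishes exactly when $e=a$. For the same reason, $\chi(1)=e\hat e-a\hat a$ is a positive multiple of the Jacobian of $(u,v)\mapsto(\mathcal M(u,v),\mathcal M(v,u))$. On $\mathcal A$, where $A=0$ and $A_t=-A_s\sigma'$, this Jacobian equals
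\[
-\frac12\,\frac{\partial(N,\,N-2tA)}{\partial(s,t)}=t\,(N_sA_t-N_tA_s)=-A_s\,t\,\nu'(t).
\]
It is negative for $t\ne0$. \qed

\subsection{Proof of Lemma~\ref{l3}}\label{s:pd}

Here $a,a_1,a_2$ denote the values at the pitch-fork point, where $e=a\neq0$ and $a=O(\eta)$. The numbers $c_1=a_1/a$ and $c_2=-a_2/a$ are positive and add up to $1$. By \eqref{ratio} they stay away from $0$. It suffices to consider a sequence of pairs $(k,m)$ along which they converge, since any infinite set of counterexamples would contain one. Denote the limits again by $c_1,c_2$, and put $\beta=c_2-c_1\in(-1,1)$.

Substitute
\[
w_i=s_p+a(\tilde w_i-\tfrac12),\qquad\mu=\mpf+a^2(\tilde\mu-\tfrac34)
\]
in \eqref{rec} and divide by $a^2$. By Taylor's formula and Lemma~\ref{l1}(a), the left-hand side converges in $C^3$ on bounded sets to
\begin{equation}\label{limit}
\tilde w_i^2+c_1\tilde w_{i\mp1}+c_2\tilde w_{i\pm1}-\tilde\mu.
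\end{equation}

\emph{The multiplier $-1$.} On $\mathcal A$ put $t=a\tau$, $|\tau|\le1$. By Lemma~\ref{l2}, the rescaled coordinates of the fixed point tend to $\frac12\pm\tau$ in $C^1$, and $\tilde\mu$ is bounded in $C^1$. Then \eqref{pm1} and \eqref{limit} give, in $C^1$,
\[
a^{-2}\chi(-1)\longrightarrow\beta^2-4(\tfrac12+\tau)(\tfrac12-\tau)=4\tau^2-(1-\beta^2).
\]
So in this range the even function $\chi(-1)$ has exactly two zeros $t=\pm t_d$. They are simple, and $\chi(-1)<0$ between them. By \eqref{chi}, $P(-1)>0$ for $|t|<t_d$. At $t=\pm t_d$ the multipliers are $-1$ and $-J$, and $J\neq1$ by \eqref{jac}. Since the zeros are simple and $\nu'(t_d)\ne0$, the first multiplier crosses $-1$ with non-zero speed in $\mu$.

\emph{Points of period two.} These are $4$-periodic solutions of \eqref{rec}. We look for them in the form
\[
(\tilde w_0,\tilde w_1,\tilde w_2,\tilde w_3)=(x+p,\ y+\zeta p,\ x-p,\ y-\zeta p).
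\]
The change $p\mapsto-p$ exchanges equations $i$ and $i+2$. For $i=0,1$, replace these two equations by their half-sum and by their difference divided by $2p$. The four resulting equations are even in $p$. By \eqref{limit} they converge in $C^2$ to
\begin{equation}\label{four}
x^2+p^2+y=\tilde\mu,\qquad y^2+\zeta^2p^2+x=\tilde\mu,\qquad2x+\beta\zeta=0,\qquad2y\zeta+\beta=0.
\end{equation}
This system has the solution
\[
y=\frac{1+\sqrt{1-\beta^2+4p^2}}2,\qquad x=\frac{\beta^2}{4y},\qquad\zeta=-\frac\beta{2y},\qquad\tilde\mu=\Bigl(1+\frac{p^2}y\Bigr)^2-\frac{\beta^2}4,
\]
as one checks using $p^2=y(x+y-1)$ and $\zeta^2=x/y$. At $p=0$ we have $x+y=1$, and the Jacobian of \eqref{four} with respect to $(x,y,\zeta,\tilde\mu)$ is
\[
\begin{vmatrix}2x&1&0&-1\\1&2y&0&-1\\2&0&\beta&0\\0&2\zeta&2y&0\end{vmatrix}=-4(x-y)^2=-4(1-\beta^2)\ne0.
\]
By the implicit function theorem, for large $k,m$ the exact equations have a solution curve that is even in $p$ and $C^2$-close to this one. Along it, $d^2\tilde\mu/dp^2$ at $p=0$ tends to $4/y>0$.

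For $p\ne0$ this curve consists of points of period two. At $p=0$ the equations say that $(x,y)$ is a fixed point and that $(1,\zeta,-1,-\zeta)$ solves the linearised recurrence. This fixed point has the multiplier $-1$ and $0<|x-y|<2$, so it is one of the points $t=\pm t_d$. The period doubling at that point is therefore non-degenerate. The same holds at the other point, because $I_2$ exchanges the two and conjugates $T_{km}$ to its inverse. \qed

\end{document}
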